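\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sa}{\mathsf{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\coef}{coef}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{A short proof of some plethystic stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Law and Okitani proved the stability of a family of sequences of plethysm coefficients whose indexing shapes grow along a row and several columns at once. We give a short proof of their theorem, for arbitrary skew shapes, using only the Jacobi--Trudi identity and plethystic substitution. A separate argument confirms their conjecture that the sequences indexed by partitions are weakly increasing.
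\end{abstract}

\maketitle

\section{Introduction}

Plethysm, an operation on symmetric functions that goes back to Littlewood, records how a composite of Schur functors decomposes. The coefficient $a^\nu_{\lambda,\mu}$ of $s_\nu$ in $s_\lambda\circ s_\mu$ is therefore a non-negative integer, but no general combinatorial rule for it is known \cite[Problem 9]{Sta}.

More can be said about how these coefficients behave as the partitions grow. For growth along a fixed set of rows, stability theorems were obtained by Carr\'e and Thibon \cite{CT} with vertex operators and by Brion \cite{Brion} with geometry. Combinatorial proofs appear in \cite{Col,Sar}. This note concerns the following sequences from \cite{LO}, in which columns grow too. Here $+$ adds two partitions part by part, and $\sqcup$ merges their lists of parts.

\begin{definition}\label{def:seq}
Let $m\in\N$ and $0\le l\le m$, and put $d:=m-l$. For a partition $\gamma$ and $j\in\N_0$, write
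\[ \gamma\{j\}:=\big(\gamma+(lj)\big)\sqcup(d^j)\quad\text{and}\quad
\gamma[j]:=\begin{cases}\gamma+(j)&\text{if $d$ is even},\\ \gamma\sqcup(1^j)&\text{if $d$ is odd}.\end{cases} \]
For skew shapes $\sigma=\gamma/\alpha$ and $\tau=\delta/\beta$, let $\sa_{l,m}(\sigma,\tau)$ be the sequence $(a_j)_{j\in\N}$ given by
\[ a_j:=\big\langle s_{\delta[j]/\beta}\circ s_{(m)},\ s_{\gamma\{j\}/\alpha}\big\rangle. \]
\end{definition}

Bessenrodt, Bowman and Paget \cite[Conjecture 1.2]{BBP} predicted that $\sa_{1,2}(\nu,\lambda)$ is weakly increasing for all partitions $\nu$ and $\lambda$. Its stability was shown in \cite{LO-Sylow}, after which Wildon conjectured the stability of $\sa_{m-1,m}(\nu,\lambda)$. The main theorem of \cite{LO}, which we reprove here, includes Wildon's conjecture.

\begin{theorem}[Law--Okitani]\label{thm:main}
The sequence $\sa_{l,m}(\sigma,\tau)$ is eventually constant for every $m\in\N$, every $l\in\{0,1,\dotsc,m\}$ and all skew shapes $\sigma$ and $\tau$.
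\end{theorem}

We know of two earlier proofs. The original one is an induction on $m$. It starts from the stability results of \cite{CT,Brion}, and alternates the recursive formula \cite[Theorem A]{LO-Sylow} with bijections between Littlewood--Richardson fillings. The second is due to Paget and Wildon \cite[Theorem 1.2]{PW}, who prove a much more general result with explicit bounds. It uses plethystic signed tableaux and stable systems of intervals in a twisted dominance order.

Our proof needs no tableaux, no induction on $m$ and no earlier result on plethysm coefficients, and it treats skew shapes directly. We write $a_j$ as one coefficient of a series in a fixed number of variables. The difference $a_{j+1}-a_j$ then vanishes for large $j$ by comparing degrees.

Two of its ingredients are borrowed. Describing a partition by its first $d$ columns and its remaining rows, and singling out the extreme weight $((1^d),(l))$, are central to \cite{PW}. Extracting coefficients with Bernstein's operators is the method of \cite{CT}, and Briand, Rattan and Rosas \cite{BRR} used the row and column versions of these operators for Kronecker coefficients. Lemma~\ref{lem:coef} below simply iterates the two versions; it is a counterpart of the Weyl-type formula for hook Schur polynomials in \cite{Kwon}. Our contribution is to combine these ideas into a direct computation.

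Section~\ref{sec:prelims} collects the standard identities we need, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:qs}, on which the proof does not depend, returns to the questions raised in \cite{LO} and settles the one on monotonicity.

\section{Preliminaries}\label{sec:prelims}

Our reference for symmetric functions is \cite[Ch.~I]{Mac}. Let $\Lambda$ be the ring of symmetric functions, with the inner product for which the Schur functions are orthonormal. We write $f^\perp$ for the adjoint of multiplication by $f$, so that $s_{\gamma/\alpha}=s_\alpha^\perp s_\gamma$ for any partitions $\gamma$ and $\alpha$. As usual $h_n=s_{(n)}$ and $e_n=s_{(1^n)}$, and both are zero for $n<0$. The length of $\gamma$ is $\ell(\gamma)$ and its conjugate is $\gamma'$. The coefficient of a monomial $u$ in a series $F$ is denoted $\coef(u,F)$.

Let $A=\sum_u c_uu$ be a finite sum of Laurent monomials $u$ with coefficients $c_u\in\Z$. \textit{Plethystic substitution} is the ring homomorphism $f\mapsto f[A]$ on $\Lambda$ determined by
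\begin{equation}\label{eq:H}
\sum_{n\ge0}h_n[A]\,t^n=\prod_u(1-ut)^{-c_u}.
\end{equation}
It satisfies $(f\circ g)[A]=f[g[A]]$. From \eqref{eq:H} we read off, for any monomial $w$ and any $n\in\Z$, that
\begin{equation}\label{eq:h}
h_n[wA]=w^nh_n[A]\quad\text{and}\quad h_n[1+A]-h_{n-1}[1+A]=h_n[A].
\end{equation}
The same notation applies to the alphabet $X=x_1+x_2+\cdots$ of $\Lambda$, with $h_n[X]=h_n$ and $h_n[-X]=(-1)^ne_n$. For a variable $z$ and a sign $\eps=\pm1$, we have the standard expansion
\begin{equation}\label{eq:add}
f[X+\eps z]=\sum_{n\ge0}z^n\,h_n[\eps X]^\perp f.
\end{equation}

Finally, the Jacobi--Trudi identity \cite[Ch.~I, (5.4)]{Mac} states that
\[ s_{\delta/\beta}=\det\big(h_{\delta_i-\beta_k-i+k}\big)_{1\le i,k\le N} \]
whenever $N\ge\ell(\delta),\ell(\beta)$. We use it only by expanding along the first row. Part (i) of the next lemma is Bernstein's formula \cite[Ch.~I.5, Ex.~29]{Mac}.

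\begin{lemma}\label{lem:JT}
\textup{(i)} Let $\bar\nu$ be obtained from a partition $\nu$ by deleting its first row if $\eps=1$, or its first column if $\eps=-1$. If $n\ge0$ boxes are deleted, then
\[ \eps^ns_\nu=\sum_{i\ge0}h_{n+i}[\eps X]\cdot h_i[-\eps X]^\perp s_{\bar\nu}. \]

\textup{(ii)} Let $\delta$ and $\beta$ be partitions and let $\eps=(-1)^d$. There are $g_k\in\Lambda$ for $k\in\Z$, only finitely many of them non-zero, such that for all $j\in\N_0$,
\[ \eps^js_{\delta[j]/\beta}=\sum_kg_k\,h_{j+k}[\eps X]. \]
\end{lemma}

\begin{proof}
Suppose $\eps=1$. In the determinant for $s_\nu$, the cofactor of the first-row entry $h_{n+i}$ is $(-1)^is_{\bar\nu/(1^i)}=(-1)^ie_i^\perp s_{\bar\nu}$, which gives (i). In the determinant for $s_{(\delta+(j))/\beta}$, whose size can be chosen independently of $j$, the parameter $j$ occurs only in the first row. This gives (ii). For $\eps=-1$, take these identities for the conjugate shapes and apply the isometric involution $s_\lambda\mapsto s_{\lambda'}$, which exchanges $h_n$ and $e_n$.
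\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof has three steps:
\begin{itemize}
\item[(a)] express $a_j$ as a coefficient, using one variable for each of the $d$ growing columns and one for each remaining row;
\item[(b)] find the leading term of $h_m$ in these variables;
\item[(c)] divide by this term and compute $a_{j+1}-a_j$.
\end{itemize}
Step (a) rests on the following lemma. When all the signs are $+1$, it is the Frobenius formula.

\begin{lemma}\label{lem:coef}
Given signs $\eps_1,\dotsc,\eps_r$, set
\[ Z:=\eps_1z_1+\cdots+\eps_rz_r\quad\text{and}\quad K:=\prod_{1\le i<k\le r}(1-z_k/z_i)^{\eps_i\eps_k}, \]
where $K$ is expanded as a power series in $z_2/z_1,\dotsc,z_r/z_{r-1}$. Let $\nu$ be a partition. For $i=1,\dotsc,r$ in turn, delete the first row of what remains of $\nu$ if $\eps_i=1$, or the first column if $\eps_i=-1$, and let $n_i\ge0$ be the number of boxes deleted. If no boxes are left at the end, then for all $f\in\Lambda$,
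\[ \langle f,s_\nu\rangle=\eps_1^{n_1}\cdots\eps_r^{n_r}\cdot\coef\big(z_1^{n_1}\cdots z_r^{n_r},\ K\cdot f[Z]\big). \]
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$ then $\nu=\emptyset$, and both sides equal the constant term of $f$. Let $r\ge1$, and let $\bar\nu$ be what remains after the first deletion. Taking adjoints in Lemma~\ref{lem:JT}(i) gives $\langle f,s_\nu\rangle=\eps_1^{n_1}\langle g,s_{\bar\nu}\rangle$, where by \eqref{eq:add}
\[ g:=\sum_{i\ge0}h_i[-\eps_1X]\cdot h_{n_1+i}[\eps_1X]^\perp f
=\coef\Big(z_1^{n_1},\ f[X+\eps_1z_1]\sum_{i\ge0}z_1^{-i}h_i[-\eps_1X]\Big). \]
Substitute $\bar Z:=\eps_2z_2+\cdots+\eps_rz_r$ for $X$. By \eqref{eq:H},
\[ g[\bar Z]=\coef\Big(z_1^{n_1},\ f[Z]\prod_{k=2}^r(1-z_k/z_1)^{\eps_1\eps_k}\Big). \]
The product here consists of the factors of $K$ that involve $z_1$. The inductive hypothesis, applied to $\langle g,s_{\bar\nu}\rangle$ with the variables $z_2,\dotsc,z_r$, supplies the other factors and completes the proof.
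\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\sigma=\gamma/\alpha$ and $\tau=\delta/\beta$, and let $r:=d+\ell(\gamma)+1$. Take $\eps_i=-1$ for $i\le d$ and $\eps_i=1$ for $d<i\le r$, and define $Z$ and $K$ as in Lemma~\ref{lem:coef}. Put
\[ \eps:=(-1)^d,\qquad w:=z_1\cdots z_d\,z_{d+1}^{\,l},\qquad W:=h_m[Z]. \]

\textit{Step (a).} Deleting $d$ columns and then $r-d$ rows exhausts $\gamma\{j\}$, so Lemma~\ref{lem:coef} applies to it. Assume from now on that $j\ge d$. Then either $l=0$ or $\gamma_1+lj\ge d$. In both cases, passing from $\gamma\{j\}$ to $\gamma\{j+1\}$ adds one box to each of the first $d$ columns, and adds $l$ boxes to the first row beyond column $d$. This multiplies the monomial $z_1^{n_1}\cdots z_r^{n_r}$ of the lemma by $w$, and the sign $\eps_1^{n_1}\cdots\eps_r^{n_r}$ by $\eps$. Since $a_j=\langle s_\alpha\cdot(s_{\delta[j]/\beta}\circ h_m),\,s_{\gamma\{j\}}\rangle$, we obtain
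\begin{equation}\label{eq:a}
a_j=\pm\coef\big(u\,w^j,\ K\cdot s_\alpha[Z]\cdot\eps^js_{\delta[j]/\beta}[W]\big),
\end{equation}
where the sign $\pm$ and the Laurent monomial $u$ do not depend on $j$.

\textit{Step (b).} Grade Laurent monomials by giving $z_i$ degree $i$. Every monomial of $K$ then has degree at least $0$. By \eqref{eq:H}, $W$ is the coefficient of $t^m$ in
\[ \prod_{i\le d}(1-z_it)\prod_{i>d}(1-z_it)^{-1}. \]
Its monomials are therefore the products of $m$ variables in which none of $z_1,\dotsc,z_d$ is repeated. The unique such product of least degree is $w$, and it has coefficient $\eps$. Hence
\[ \eps W=w(1+T), \]
where $T$ is an integer combination of Laurent monomials of degree at least $1$. By \eqref{eq:H} again, every monomial of $h_n[T]$ is a product of $n$ monomials of $T$, and so has degree at least $n$.

\textit{Step (c).} Lemma~\ref{lem:JT}(ii) and \eqref{eq:h} give
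\[ \eps^js_{\delta[j]/\beta}[W]=\sum_kg_k[W]\,h_{j+k}[\eps W]=w^j\sum_kw^kg_k[W]\,h_{j+k}[1+T]. \]
The factor $w^j$ cancels in \eqref{eq:a}, leaving
\begin{equation}\label{eq:c}
a_j=\coef\Big(u,\ K\sum_kP_k\,h_{j+k}[1+T]\Big),\quad\text{where}\quad P_k:=\pm w^kg_k[W]\,s_\alpha[Z].
\end{equation}
The $P_k$ are Laurent polynomials independent of $j$, and only finitely many are non-zero. By the second identity in \eqref{eq:h},
\[ a_{j+1}-a_j=\coef\Big(u,\ K\sum_kP_k\,h_{j+1+k}[T]\Big). \]
By Step (b), every monomial of the series on the right has degree at least $j-C$, for a constant $C$ independent of $j$. Once $j-C$ exceeds the degree of $u$, the monomial $u$ cannot occur, and so $a_{j+1}=a_j$.
\end{proof}

\section{Open questions}\label{sec:qs}

Law and Okitani \cite[\S4]{LO} ask for the limit of $\sa_{l,m}(\sigma,\tau)$, and for a criterion for it to be positive. Since $h_n[1+T]=h_0[T]+\cdots+h_n[T]$, equation \eqref{eq:c} shows that
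\[ \lim_{j\to\infty}a_j=\coef\Big(u,\ K\cdot\sum_kP_k\cdot\sum_{n\ge0}h_n[T]\Big). \]
Only finitely many terms contribute, but they come with signs, so this does not decide positivity.

\begin{question}
Is there a cancellation-free form of this expression?
\end{question}

They also conjecture that $\sa_{l,m}(\nu,\lambda)$ is weakly increasing for partitions $\nu$ and $\lambda$. Even the case $(l,m)=(1,2)$ from \cite{BBP} is recorded as open in \cite{PW}. For $l=m$ the statement is due to Brion \cite{Brion}. The familiar device of multiplying by a highest weight vector extends to every $l$, once the negative variables of Section~\ref{sec:proof} are read as odd vectors in a superspace.

Let $V$ be a complex superspace with basis $v_1,\dotsc,v_r$, where the first $d$ vectors are odd and the rest are even. For $\rho\vdash n$, put $S_\rho V:=\Hom_{\mathfrak S_n}(S^\rho,V^{\otimes n})$. Here $S^\rho$ is the Specht module, and $\mathfrak S_n$ permutes the tensor factors with the usual sign rule.

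\begin{theorem}[{\cite{Ser,BR}; see \cite[Ch.~3]{CW}}]\label{thm:SBR}
Suppose that $\rho$ is exhausted by deleting $d$ columns and then $r-d$ rows, and let $\mathbf n(\rho)=(n_1,\dotsc,n_r)$ list their lengths. Then $S_\rho V$ is an irreducible $\gl(V)$-module of highest weight $\mathbf n(\rho)$ with respect to the upper triangular matrices. Otherwise $S_\rho V=0$.
\end{theorem}

The usual statement lists the even vectors first. It is equivalent to this one, because reversing all parities conjugates $\rho$.

\begin{proposition}
For all $m\in\N$, $0\le l\le m$ and partitions $\nu$ and $\lambda$, the sequence $\sa_{l,m}(\nu,\lambda)$ is weakly increasing.
\end{proposition}

\begin{proof}
Fix $j\ge1$. Suppose first that $l\ge1$ and $\nu_1+lj<d$, so that $\nu\{j\}$ has first part $d<m$. Every constituent of $s_{\lambda[j]}\circ h_m$ occurs in $h_m^{|\lambda|+j}$, and so has first part at least $m$. Hence $a_j=0\le a_{j+1}$.

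Otherwise, take $r=d+\ell(\nu)+1$. As in Step (a), we have $\mathbf n(\nu\{j+1\})=\mathbf n(\nu\{j\})+(1^d,l)$. Let $U$ be a superspace with basis $u_1,\dotsc,u_N$, where $N>|\lambda|+j$ and every $u_i$ has the parity of $d$. The Lie superalgebra $\gl(V)\oplus\gl(U)$ acts by superderivations on the free supercommutative algebra
\[ R:=\Sym(\Sym^mV\otimes U)\cong\bigoplus_\mu S_\mu(\Sym^mV)\otimes S_\mu U\cong\bigoplus_{\mu,\rho}\big(S_\rho V\otimes S_\mu U\big)^{\oplus a^\rho_{\mu,(m)}}. \]
Both isomorphisms come from decompositions of modules for symmetric groups \cite[Ch.~I, Appendix A]{Mac}, so they hold for superspaces just as for vector spaces. Let $\lambda^*=\lambda$ if $d$ is even and $\lambda^*=\lambda'$ if $d$ is odd. By Theorem~\ref{thm:SBR}, applied to $V$ and to $U$, the number $a_j$ is the dimension of the space $R_j$ of vectors in $R$ that have weight $(\mathbf n(\nu\{j\}),\,\lambda^*+(j))$ and are killed by all strictly upper triangular matrices. The same holds with $j+1$ in place of $j$.

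Now let $x:=(v_1\cdots v_d\,v_{d+1}^{\,l})\otimes u_1$, which has weight $((1^d,l),(1))$. Every strictly upper triangular matrix kills $x$, because $u_1$ is the first basis vector of $U$ and $v_i^2=0$ for $i\le d$. So multiplication by $x$ maps $R_j$ into $R_{j+1}$. Moreover $x$ is an even free generator of $R$, so this map is injective. Hence $a_j\le a_{j+1}$.
\end{proof}

Paget and Wildon expect monotonicity for all the sequences in their two stability theorems \cite[Conjecture 1.3]{PW}.

\begin{question}
Can that conjecture be proved in full by multiplying by suitable even highest weight vectors?
\end{question}

\end{document}
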